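# Entanglement and thermodynamic entropy in a dilute Stark chain: localization at almost every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a thermalizing system, the entanglement entropy of an eigenstate agrees with the microcanonical entropy of the same subsystem. Exact diagonalization on 16 sites suggests that this agreement is lost in a clean interacting chain with a strong electric field and a weak curvature. We prove that it is lost maximally in the same Hamiltonian when the number $N$ of fermions on $L$ sites diverges with $N\ll L^{1/3}/\ln L$. The result holds for every interaction strength, every nonzero curvature and almost every field, however weak. The mean entanglement entropy of a macroscopic block is then a vanishing fraction of its thermodynamic entropy. For $N\ll L^{1/4}/\ln L$ the mean entanglement entropy itself tends to zero, and after a quench the block remembers its particle number at all times. No assumption on level statistics is made. The case of positive density remains open.

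## I. Introduction

The eigenstate thermalization hypothesis (ETH) explains how an isolated quantum system comes to equilibrium: a single eigenstate looks locally like the microcanonical ensemble [1–3]. An entropic form of this idea equates the entanglement entropy of an eigenstate with the thermodynamic entropy of the subsystem [4]. Many-body localization (MBL) is expected to break this equality.

MBL usually relies on disorder, but Refs. [5,6] proposed that an electric field, supplemented by a weak curvature or weak disorder, has the same effect. Bhakuni and Sharma [7] compared the two entropies in the curved Stark chain. For $L\le16$ at half filling, they found agreement at weak field and a large discrepancy at strong field.

What survives in long chains has since been debated. Approximate dipole conservation fragments the Hilbert space and can imitate localization for long times [8,9]. Numerics on special initial states suggest nonergodicity even at weak field [10]. On the other hand, a symmetry argument excludes localization for a purely linear potential with nondegenerate spectrum [11]. Moreover, the local effect of the curvature disappears as $L$ grows [12].

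The closest rigorous results concern a fixed number of particles or a finite time. De Roeck, Hannani, Lerose and Vandenbosch [13] proved pure point spectrum for any fixed $N$ on the infinite tilted chain. Shang, Kim and Kuwahara [14] proved one-sided confinement of finitely many particles on a half-line. They also showed that well-separated particles evolve almost freely up to a time exponential in their separation. Neither work controls the typical eigenstate as $N\to\infty$, where the mean level spacing is of order $L^{-N}$.

In this article we obtain that control for $N$ up to $L^{1/3}$, apart from a logarithm. To our knowledge, this is the first proof that typical eigenstates of the clean interacting Stark chain are localized when the particle number grows as a power of the size. It turns the entropy discrepancy of Ref. [7] into an asymptotic theorem in the dilute regime, and it removes the need for a strong field.

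Several ideas are borrowed. Comparing tunnelling amplitudes with many-body level spacings is the strategy of Ref. [15]. Separating sums of frequencies by a Vandermonde argument in one parameter is standard in normal-form theory [16]; here we need a version uniform in the number of terms. Our confinement lemma is a quantum counterpart of the bounded spreading of dilute dipole-conserving systems [17,18], and it uses the comparison of exponentials of energy and dipole found in Ref. [14].

## II. Model Hamiltonian

We take the Hamiltonian of Refs. [5,7] with unit hopping. In the sector of $N$ spinless fermions, of dimension $D=\binom LN$, it is, up to a constant,

$$
H=-\sum_{j=0}^{L-2}(c_j^\dagger c_{j+1}+\mathrm{h.c.})+\sum_{j=0}^{L-1}U(j)n_j+V\sum_{j=0}^{L-2}n_jn_{j+1}+\frac V2(n_0+n_{L-1}),
\tag{1}
$$

where

$$
U(x)=-Fx+\gamma x^2,\qquad \gamma=\frac{\alpha}{(L-1)^2}.
$$

The field $F>0$, the curvature $\alpha\ne0$ and the interaction $V$ do not depend on $L$.

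Let $|\sigma\rangle$ be the occupation state of an $N$-element set $\sigma$ of sites. We use the orthonormal basis

$$
\Phi_\sigma=\mathcal U|\sigma\rangle,\qquad \mathcal U=e^{-\mathcal G/F},\qquad
\mathcal G=\sum_{j=0}^{L-2}(c_{j+1}^\dagger c_j-c_j^\dagger c_{j+1}).
\tag{2}
$$

Away from the ends of the chain, $\Phi_\sigma$ is a Slater determinant of Wannier–Stark orbitals.

Throughout, $\Lambda=N\ln L$. The letter $C$ denotes constants independent of $L$ and $N$, and "large $L$" is meant uniformly in $N$.

## III. ETH and thermodynamic entropy

Fix any orthonormal eigenbasis $\{\psi\}$ of $H$, with energies $E_\psi$. An overline denotes the uniform average over this basis. For an interval $A$, let $S_{\rm ent}(\psi)$ be the von Neumann entropy of the reduced state of $\psi$ on $A$. Partial traces are taken after the Jordan–Wigner transformation, which for an interval agrees with the fermionic definition.

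Divide the eigenbasis into $\mathcal N$ energy windows. Let $S_{\rm thermo}(\psi)$ be the entropy on $A$ of the uniform mixture over the window containing $\psi$. The diagnostic of Ref. [7], with both entropies averaged over the spectrum, is

$$
\Delta S=1-\overline{S_{\rm ent}}\,\big/\,\overline{S_{\rm thermo}} .
\tag{3}
$$

Concavity gives $0\le\Delta S\le1$. The entropic form of ETH predicts $\Delta S\to0$.

We also use the weights $p(\psi,\sigma)=|\langle\psi|\Phi_\sigma\rangle|^2$, which sum to one in each argument, and the participation entropy

$$
S_{\rm part}(\psi)=-\sum_\sigma p(\psi,\sigma)\ln p(\psi,\sigma).
\tag{4}
$$

A state spread evenly over the whole basis has $S_{\rm part}=\ln D$, which is of order $\Lambda$ in our regime.

## IV. Results and discussion

### A. Statics

**Theorem.** *Let $\alpha\neq0$. For Lebesgue-almost every $F>0$ and every $V\in\mathbb R$ there is an $L_0$ with the following property. For $L\ge L_0$, $1\le N\le L^{1/3}$, every orthonormal eigenbasis and every interval $A$,*

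$$
\overline{S_{\rm part}}\le C_0\frac{\Lambda^4}{L},
\tag{5}
$$

$$
\overline{S_{\rm ent}}\le C_0\frac{\Lambda^4}{L}+\frac9F\Big(\frac{\Lambda^3}{L}\Big)^{1/2}.
\tag{6}
$$

*The constant $C_0$ is absolute, and the exceptional set of fields does not depend on $V$.*

The proof is given in Appendices A–D. It has three parts:

1. The curvature separates all sums of $N$ one-particle levels by at least $\delta=e^{-50\Lambda^2}$.
2. A typical configuration consists of isolated particles and a few small clusters. These evolve independently for a time much longer than $1/\delta$, whatever happens inside the clusters.
3. Once the clusters and their internal levels are specified, the total energy determines the positions of all isolated particles. Only the clustered particles can therefore contribute entropy.

By Markov's inequality, if $\Lambda^4\ll L$ then all but a vanishing fraction of the eigenstates approach a single determinant $\Phi_\sigma$. The next statement compares the two entropies. In both corollaries, $F$ lies outside the exceptional set.

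**Corollary 1.** *Let $L\to\infty$.*

*(a) Suppose $N\to\infty$, $\Lambda^3/L\to0$ and $|A|/L\to f\in(0,1)$. Suppose also that $\mathcal N$ is bounded by a power of $L$. Then*

$$
\overline{S_{\rm thermo}}\ge\big(\tfrac23f-o(1)\big)\Lambda,\qquad \overline{S_{\rm ent}}=o(\Lambda),\qquad \Delta S\to1 .
$$

*(b) Suppose $\Lambda^4/L\to0$ and every window contains at least two levels. Cut the chain into a fixed number of intervals, and average both entropies in Eq. (3) over these intervals as well. Then $\overline{S_{\rm ent}}\to0$ and $\Delta S\to1$.*

Part (a) includes windows of any fixed width, and of width $L^{-p}$ for any $p$. Part (b) includes windows of 100 levels, the size used in Ref. [7].

*Proof.* (a) Let $\rho_A$ be the reduction of the maximally mixed $N$-particle state. It is a mixture of the $\mathcal N$ reduced window states, so $\overline{S_{\rm thermo}}\ge S(\rho_A)-\ln\mathcal N$. The occupations in the maximally mixed state are exchangeable. Han's inequality [19] then says that the entropy per site does not increase with the number of sites, so

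$$
S(\rho_A)\ge\frac{|A|}{L}\ln D\ge\frac{|A|}{L}N\ln\frac LN\ge\frac{2|A|}{3L}\Lambda .
$$

Since $\ln\mathcal N=o(\Lambda)$, the first claim follows. Equation (6) gives the other two.

(b) By subadditivity, the entropies of a window state on the intervals add up to at least the logarithm of the number of levels in the window. This is at least $\ln2$. Equation (6) tends to zero for each interval. ∎

### B. Quench dynamics

Prepare a uniformly random occupation state $|\sigma\rangle$ and evolve it with $H$. Let $P_A(t)$ be the probability that a measurement of $N_A=\sum_{j\in A}n_j$ at time $t$ differs from its initial value.

**Corollary 2.** *Under the hypotheses of the Theorem,*

$$
\sup_{t\in\mathbb R}P_A(t)\le 8C_0\frac{\Lambda^4}{L}+\frac{64N}{F^2L}.
\tag{7}
$$

For $N\ll L^{1/4}/\ln L$, the block thus retains its exact particle number with probability tending to one, uniformly in time. In the maximally mixed state, by contrast, $N_A$ fluctuates by order $\sqrt N$ for a macroscopic block.

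*Proof.* Write $\|O\|_2^2=D^{-1}\operatorname{Tr}O^\dagger O$. Define $\mathcal U_0$ as in Eq. (2), but omit from $\mathcal G$ the bonds joining $A$ to its complement. There are at most two such bonds. Each has squared norm $\|\cdot\|_2^2\le2N/L$, since it acts only when exactly one of its sites is occupied. Duhamel's formula gives

$$
\|\mathcal U-\mathcal U_0\|_2\le\tau:=F^{-1}\sqrt{8N/L}.
\tag{8}
$$

Let $W=\mathcal U^\dagger e^{-iHt}\mathcal U$, and let $W_d$ be its diagonal part in the occupation basis. With $p_\sigma=\max_\psi p(\psi,\sigma)$ we have $|W_{\sigma\sigma}|\ge2p_\sigma-1$. Hence

$$
1-|W_{\sigma\sigma}|^2\le4(1-p_\sigma)\le-4\sum_\psi p(\psi,\sigma)\ln p(\psi,\sigma).
$$

Averaging over $\sigma$ gives $\|W-W_d\|_2^2\le4\overline{S_{\rm part}}$. The operator $\mathcal U_0W_d\,\mathcal U_0^\dagger$ commutes with $N_A$, so

$$
P_A(t)\le\|e^{-iHt}-\mathcal U_0W_d\,\mathcal U_0^\dagger\|_2^2\le\Big(2\tau+2\sqrt{\overline{S_{\rm part}}}\Big)^2 .
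$$

Now apply Eq. (5). ∎

### C. Variation of interaction strength

At half filling and $L=16$, the ergodic region grows with $V$ [7]. In the dilute regime there is no such region, apart from a possible null set of fields. The interaction enters the Theorem only through $L_0$. We never expand in $V$, and we need no information about the levels inside a cluster, which may be degenerate or resonant.

The curvature is essential to the proof. At $\alpha=0$, sums of bulk one-particle levels with the same dipole moment coincide, and the separation estimate fails. Any fixed $\alpha\ne0$ suffices, even though $\gamma$ vanishes as $L^{-2}$.

## V. Summary and Conclusions

We have proved that the clean interacting Stark chain with curvature violates the equality of entanglement and thermodynamic entropy maximally when $1\ll N\ll L^{1/3}/\ln L$. This holds for every interaction and almost every field. For $N\ll L^{1/4}/\ln L$, typical eigenstates approach Wannier–Stark determinants, and memory of a typical initial configuration is permanent.

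The result does not settle half filling or any other positive density. It concerns macroscopic blocks, since a block of a few sites is almost always empty at these densities. We give no numerical value for $L_0$.

We do not claim that the exponent $1/3$ is optimal. It arises because resolving the spacing $\delta$ requires distances of order $\ln(1/\delta)\sim N^2$, up to logarithms, and these must be smaller than the mean distance $L/N$ between particles.

## Appendix A: One-particle levels

On $\ell^2(\mathbb Z)$ let $X$ be the position operator, $S$ the right shift, $K=S+S^\dagger$ and $G=S-S^\dagger$. Let $e_x$ be the site basis and $\rho=\lfloor L^{3/4}\rfloor$. In Appendices A and B we fix an integer $b\ge1$, and constants may depend on $\alpha$ and $b$.

**Lemma 1.** *For large $L$ there is a function $\mu$, analytic on $|z|\le24b$, with $|\mu|\le1$ and Taylor expansion $\mu(z)=2\gamma z^2+O(z^3)$. For each real $z\in(0,24b]$ there is a unit vector $\varphi^z$ such that*

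$$
\|(-K-X/z+\gamma X^2-\mu(z))\varphi^z\|\le e^{-\rho},\qquad
\|e^{2|X|}\varphi^z\|\le C,\qquad
\|\varphi^z-e^{-zG}e_0\|\le C|\gamma| .
$$

*Proof.* Since $[G,X]=-K$ and $[G,K]=0$,

$$
z\,e^{zG}(-K-X/z+\gamma X^2)e^{-zG}=-X+P,\qquad P=\gamma z(X-zK)^2 .
$$

Compress the right-hand side to $|x|\le\rho$. The compressed $P$ has range two and entries bounded by $C|\gamma|\rho^2=o(1)$. For large $L$, both $P$ and $e^{2|X|}Pe^{-2|X|}$ therefore have norm below $1/4$.

The Riesz projection for the circle of radius $1/2$ about zero then has rank one. It defines an analytic eigenvalue $\nu(z)$ with $|\nu|<1/2$ and $\nu(0)=0$. Set $\mu=\nu/z$. Schwarz's lemma gives $|\mu|\le1$, and the definition does not depend on $b$.

Let $Q$ project off $e_0$. The operator $-X-\nu+QPQ$ is invertible on the range of $Q$. Its inverse has norm at most 4, also after conjugation by $e^{2|X|}$. The eigenvector can thus be written as $u=e_0+v$, with

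$$
(-X-\nu+QPQ)v=-QPe_0,\qquad \|e^{2|X|}v\|\le C|\gamma||z|^2 .
$$

Here we used $Xe_0=0$. It follows that $\nu=\langle e_0,Pu\rangle=2\gamma z^3+O(z^4)$.

For real $z$, extend $u$ by zero and put $\varphi^z=e^{-zG}u/\|u\|$. Removing the compression leaves a residual on $\rho<|x|\le\rho+2$, of norm at most $Cze^{-2\rho}$. This gives the first bound. The other two hold because $e^{-zG}$ is unitary and $\|e^{2|X|}Ge^{-2|X|}\|\le2e^2$. ∎

Now let $F\ge1/b$. Around a site $a$ we have $U(a+x)=U(a)-(F-2\gamma a)x+\gamma x^2$. Define

$$
z_a=\frac1{F-2\gamma a},\qquad \varepsilon_a=U(a)+\mu(z_a),\qquad \varphi_a=S^a\varphi^{z_a}.
$$

Then $\varphi_a$ is an approximate eigenvector of $-K+U(X)$, with energy $\varepsilon_a$ and error at most $e^{-\rho}$. Since $|z_a-1/F|\le C/L$,

$$
\|\varphi_a-e^{-G/F}e_a\|\le C/L .
\tag{A1}
$$

## Appendix B: Separation of level sums

We use Cartan's estimate in the following form [20]. Let $f$ be analytic on $|\zeta|\le2er$ with $f(0)=1$, and let $0<\eta\le3e/2$. Then, on $|\zeta|\le r$ and outside a family of discs whose radii sum to at most $4\eta r$,

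$$
\ln|f(\zeta)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|\zeta'|\le2er}|f(\zeta')| .
$$

**Lemma 2.** *For almost every $F>0$ and all sufficiently large $L$, the following holds for every $N$. Any two distinct sets of sites $B,B'$ with $|B|=|B'|\le N$ satisfy*

$$
\Big|\sum_{a\in B}\varepsilon_a-\sum_{a\in B'}\varepsilon_a\Big|\ge e^{-50N^2\ln^2L}.
$$

*Proof.* Let $d=1_B-1_{B'}$. It has $2n$ nonzero entries, with $1\le n\le N$. Put $s_k=\sum_ad_aa^k$, so that $s_0=0$. With $z=1/F$,

$$
g(z):=z\sum_ad_a\varepsilon_a=-s_1+\gamma s_2z+z\sum_ad_a\,\mu\Big(\frac z{1-2\gamma az}\Big).
$$

For large $L$, this function is analytic on $|z|\le12b$ and bounded there by $L^3$.

Let $k$ be the smallest index with $s_k\ne0$. The Vandermonde determinant of $2n$ distinct points is nonzero, so $1\le k\le2n-1$. Also $|s_k|\ge1$, because $s_k$ is an integer. We now find a Taylor coefficient of $g$ that is not too small.

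If $k=1$, the constant term is $-s_1$. If $k=2$, the coefficient of $z$ is $\gamma s_2$. If $k\ge3$, write $\mu(z)=\sum_{l\ge2}\mu_lz^l$, with $\mu_2=2\gamma$. Then

$$
g(z)=\sum_{l\ge2}\sum_{i\ge k}\mu_l\binom{l+i-1}{i}(2\gamma)^is_i\,z^{l+i+1},
$$

and the coefficient of $z^{k+3}$ is $(k+1)(2\gamma)^{k+1}s_k$.

For large $L$ we have $L^{-5/2}\le|\gamma|\le1/2$. In all three cases, some coefficient therefore has modulus at least $L^{-5n}$. By Cauchy's inequality there is a point $z_0$ with $|z_0|=1$ and $|g(z_0)|\ge L^{-5n}$.

Apply Cartan's estimate to $g(z_0+\zeta)/g(z_0)$, with $r=2b$ and $\eta=L^{-2n-3}$. The logarithm of the maximum is at most $8n\ln L$, and the prefactor is at most $6n\ln L$. Hence

$$
|g(z)|\ge L^{-5n}e^{-48n^2\ln^2L}
$$

for all $z\in(0,b]$ outside a set of measure at most $16bL^{-2n-3}$. At such points $|g(z)|/z\ge e^{-50n^2\ln^2L}$ for large $L$.

There are at most $L^{2n}$ vectors $d$ for each $n$. The union of the exceptional sets over all $d$ and $n$ thus has measure at most $16b/L^2$. This is summable in $L$. The Borel–Cantelli lemma and a union over $b$ finish the proof. ∎

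## Appendix C: Confinement of a cluster

From here on, constants may depend on $F$, $V$ and $\alpha$. Set

$$
\delta=e^{-50\Lambda^2},\qquad R=\lceil200\Lambda^2\rceil,\qquad k_*=\lceil\ln L\rceil,\qquad M=10k_*R .
$$

**Lemma 3.** *Let $c=\{c_1<\dots<c_k\}$ with $k\le k_*$, and suppose $I=[c_1-M,c_k+M]\subset[1,L-2]$. Let $H_I$ and $\mathcal G_I$ consist of the terms of $H$ and $\mathcal G$ supported in $I$. Put*

$$
\psi_c=e^{-\mathcal G_I/F}|c\rangle,\qquad \psi_c(t)=e^{-iH_It}\psi_c .
$$

*For large $L$ and $|t|\le e^R$, the component of $\psi_c(t)$ with a particle on a given end site of $I$ has norm at most $e^{-R}$.*

*Proof.* Use ordered coordinates $x_1<\dots<x_k$, in which nearest-neighbor hopping produces no fermionic signs. Let $T_i$ be the hopping term of particle $i$, with moves out of $I$ or onto another particle forbidden. Let $v_i=V\,1[x_{i+1}=x_i+1]$. For $0\le j\le k$ define

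$$
y_j=\frac1F\sum_{i\le j}U(x_i),\qquad h_j=y_j+\frac1F\Big(\sum_{i\le j}T_i+\sum_{i<j}v_i\Big).
$$

Thus $h_0=0$ and $h_k=H_I/F$. For large $L$ we have $F/2\le U(x)-U(x+1)\le2F$, so one hop changes $y_j$ by at most 2.

*Step 1: comparison of $h_j$ and $y_j$.* Let $\Theta_j(u)=e^{uh_j}e^{-uy_j}$. Suppose that a real function $w$ of the configuration changes by at most 3 in one hop. Then

$$
\|e^{w}\Theta_j(u)^{\pm1}e^{-w}\|\le e^{Ck},\qquad |u|\le1 .
\tag{C1}
$$

Indeed, $\Theta_j'=\Theta_j\,e^{uy_j}(h_j-y_j)e^{-uy_j}$. After conjugation by $e^w$, the factor multiplying $\Theta_j$ has norm at most $k(2e^5+|V|)/F$. Grönwall's inequality gives the bound for $\Theta_j$, and in the same way for its inverse.

*Step 2: a barrier.* Define

$$
\beta_j=y_j(c)+2Rj(k-j),\qquad Y_j=e^{y_j-\beta_j},\qquad Z_j=e^{h_j-\beta_j}.
$$

By Eq. (C1), the norms $\|Y_j\phi\|$ and $\|Z_j\phi\|$ agree within a factor $e^{Ck}$ for every vector $\phi$. The same holds for the inverses.

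For $0<j<k$, the only terms that fail to commute give

$$
\Gamma_j:=[H_I,h_j]=F^{-1}[T_{j+1}+v_j,T_j].
$$

This operator has norm at most $C$, moves at most two particles by one site each, and vanishes on configurations with $x_{j+1}-x_j>2$. Put

$$
w_j=\tfrac12(y_{j-1}-\beta_{j-1}+y_{j+1}-\beta_{j+1}),\qquad q_j=y_j-\beta_j-w_j .
$$

Then

$$
q_j=\frac{U(x_j)-U(x_{j+1})}{2F}-\frac{U(c_j)-U(c_{j+1})}{2F}-2R .
$$

So $q_j$ changes by at most 1 in a hop, and $q_j\le2-2R$ wherever $\Gamma_j$ acts.

*Step 3: the commutator is small.* We have $[H_I,Z_j]=e^{-\beta_j}\int_0^1e^{uh_j}\Gamma_je^{(1-u)h_j}du$. Multiplying by $e^{-w_j}$ gives

$$
[H_I,Z_j]e^{-w_j}=\int_0^1\Theta_j(u)\,\big[e^{uy_j}\Gamma_je^{-uy_j}e^{q_j}\big]\,\big[e^{uy_j-q_j}\Theta_j(1-u)e^{q_j-uy_j}\big]\,du .
$$

The first and third factors are bounded by Eq. (C1). The middle one has norm at most $Ce^{-2R}$ by Step 2. Since $e^{w_j}\le(Y_{j-1}+Y_{j+1})/2$ pointwise,

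$$
\|[H_I,Z_j]\phi\|\le e^{Ck-2R}\max_l\|Z_l\phi\| .
$$

For $j=0$ and $j=k$ the commutator vanishes.

*Step 4: time evolution.* Let $m(t)=\max_j\|Z_j\psi_c(t)\|$. Step 3 gives, for $t\ge0$,

$$
m(t)\le m(0)+e^{Ck-2R}\int_0^tm(t')\,dt',
$$

and likewise for $t<0$. As $Ck\le R$ for large $L$, we obtain $m(t)\le e\,m(0)$ for $|t|\le e^R$.

All the $Y_j$, and also $Y_k^{-1}$, are bounded pointwise by $e^{w}$ with $w=2\sum_i|x_i-c_i|$. Moreover $\|e^w\mathcal G_Ie^{-w}\|\le2e^2k$, so $\|e^w\psi_c\|\le e^{Ck}$. Finally, $Z_k^{-1}$ commutes with $H_I$. Together these facts give

$$
\|Y_j\psi_c(t)\|\le e^{Ck},\qquad\|Y_k^{-1}\psi_c(t)\|\le e^{Ck},\qquad |t|\le e^R .
$$

*Step 5: the end sites.* If $x_1=c_1-M$, then $y_1-\beta_1\ge M/2-2Rk\ge3R$. If $x_k=c_k+M$, then

$$
(y_{k-1}-\beta_{k-1})+(\beta_k-y_k)\ge M/2-2Rk\ge3R,
$$

so either $Y_{k-1}$ or $Y_k^{-1}$ is at least $e^{3R/2}$. In both cases the component has norm at most $2e^{Ck-3R/2}\le e^{-R}$. ∎

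## Appendix D: Proof of the Theorem

Take $F$ as in Lemma 2. Since $S_{\rm part}\le\ln D\le\Lambda$, Eq. (5) is trivial unless $\Lambda^3\le c_0L$, where $c_0$ is a small absolute constant that we may choose. Assume this inequality in Steps 1–5. We have $M\le4020\Lambda^2\ln L$, so we can choose $c_0$ to ensure $3MN/L\le e^{-3}$. For large $L$ we also have $2R\le\rho$.

**1. Typical configurations.** Link consecutive particles of $\sigma$ whose distance is at most $3M$, and call the connected components clusters. A particle that forms a cluster by itself is *isolated*. Let $n(\sigma)$ count the particles that are not isolated. Call $\sigma$ *regular* if every cluster has at most $k_*$ particles and every particle is more than $M$ sites from both ends of the chain.

A uniformly random $\sigma$ contains a given set of $k$ sites with probability at most $(N/L)^k$. There are at most $L(3M)^{k-1}$ such sets with consecutive gaps at most $3M$. Therefore

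$$
\mathbb E\,n(\sigma)\le\frac{6MN^2}{L},\qquad
\mathbb P(\sigma\text{ not regular})\le\frac{2(M+1)N}{L}+\frac N{L^3}.
\tag{D1}
$$

**2. Independent evolution.** Let $\sigma$ be regular. Surround each cluster by the interval of Lemma 3. These intervals do not touch each other or the end sites of the chain.

For a cluster of two or more particles, take the state $\psi_c(t)$. For an isolated particle at $a$, take $e^{-i\varepsilon_at}\hat\varphi_a$, where $\hat\varphi_a$ is the normalized restriction of $\varphi_a$ to its interval $I$. Lemma 1 gives $\|(H_I-\varepsilon_a)\hat\varphi_a\|\le e^{-R}$, and the amplitudes of $\hat\varphi_a$ on the end sites are at most $e^{-R}$.

Let $\Xi_\sigma(t)$ be the product of these states, with all other sites empty. The only other terms of $H$ that act on it are the hops out of the intervals. Lemma 3 and Duhamel's formula yield

$$
\|e^{-iHt}\Xi_\sigma(0)-\Xi_\sigma(t)\|\le3Nte^{-R},\qquad0\le t\le e^R .
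\tag{D2}
$$

Both $\Xi_\sigma(0)$ and $\Phi_\sigma$ are Slater determinants. Each of their orbitals is within $C/L$ of the corresponding $e^{-G/F}e_a$. For the isolated particles in $\Xi_\sigma(0)$ this follows from Eq. (A1). For the other orbitals it holds because restricting $G$ to an interval with margin $M$ leaves the first $M$ orders of the exponential series unchanged. Replacing one orbital at a time gives

$$
\|\Xi_\sigma(0)-\Phi_\sigma\|\le CN/L .
\tag{D3}
$$

**3. Spectral concentration.** Expand each $\psi_c$ in eigenvectors of its own $H_I$. This gives $\Xi_\sigma(t)=\sum_\lambda e^{-iE_\lambda t}\Xi_\lambda$, with orthogonal vectors $\Xi_\lambda$ and at most $L^{n(\sigma)}$ terms. The energies have the form

$$
E_\lambda=\sum_{a\text{ isolated}}\varepsilon_a+E^{\rm cl}_\lambda .
$$

The list of numbers $E^{\rm cl}_\lambda$ depends only on the set of non-isolated particles.

Say that a regular $\sigma$ *matches* $\psi$ if $|E_\psi-E_\lambda|<\delta/3$ for some $\lambda$. Suppose it does not. Take the inner product of the difference in Eq. (D2) with $e^{-iE_\psi t}\psi$, and average over $0\le t\le\delta^{-2}$. Since $e^{-R}\le\delta^4$,

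$$
|\langle\psi|\Xi_\sigma(0)\rangle|\le\frac{2}{\delta^{-2}(\delta/3)}+3N\delta^2\le7\delta .
$$

We have $49D\delta^2\le L^{-2}$. With Eq. (D3), every regular $\sigma$ therefore satisfies

$$
\sum_{\psi\text{ not matched by }\sigma}p(\psi,\sigma)\le\frac{CN^2}{L^2}.
\tag{D4}
$$

**4. Counting.** Let $\Sigma_n(\psi)$ be the set of regular $\sigma$ that match $\psi$ and have $n(\sigma)=n$. There are at most $L^n$ choices for the non-isolated particles, and then at most $L^n$ choices for $\lambda$. After these choices, $\sum_{a\text{ isolated}}\varepsilon_a$ lies in a fixed interval of length $2\delta/3$. By Lemma 2, at most one set of $N-n$ sites has this property. Thus

$$
|\Sigma_n(\psi)|\le L^{2n}.
$$

Note that $n=1$ cannot occur.

**5. Participation entropy.** Define

$$
\pi_\psi(\sigma)=\Big(1-\frac2L\Big)1_{\Sigma_0(\psi)}(\sigma)+\sum_{n\ge2}L^{-3n}1_{\Sigma_n(\psi)}(\sigma)+\frac1{LD}.
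$$

By Step 4 its total mass is at most one. Gibbs' inequality gives

$$
S_{\rm part}(\psi)\le-\sum_\sigma p(\psi,\sigma)\ln\pi_\psi(\sigma).
$$

Average over $\psi$, and use $\sum_\psi p(\psi,\sigma)=1$ and $\ln(LD)\le2\Lambda$. With Eq. (D4), this gives

$$
\overline{S_{\rm part}}\le\frac4L+3\ln L\;\mathbb E\,n(\sigma)+2\Lambda\Big[\mathbb P(\sigma\text{ not regular})+\frac{CN^2}{L^2}\Big].
$$

Insert Eq. (D1) and $MN^2\ln L\le4020\Lambda^4$. The only term with a parameter-dependent constant is at most $\Lambda^4/L$ for large $L$. This proves Eq. (5) with an absolute $C_0$.

**6. Entanglement entropy.** The entropy of $\mathcal U^\dagger\psi$ on $A$ is at most the Shannon entropy of its occupations on $A$. It is therefore at most $S_{\rm part}(\psi)$. The entropy of $\mathcal U_0^\dagger\psi$ on $A$ equals $S_{\rm ent}(\psi)$, because $\mathcal U_0$ factorizes between $A$ and its complement.

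Let $\theta_\psi$ be the trace distance between these two reduced states. Equation (8), whose proof does not use the Theorem, and the Cauchy–Schwarz inequality give $\overline{\theta_\psi}\le\tau$. For large $L$, $\tau\le1/2$.

Both reduced states live in a space of dimension at most $(L+1)^N$. By the Fannes–Audenaert inequality [21], their entropies differ by at most $\theta_\psi N\ln(L+1)+h(\theta_\psi)$, where $h$ is the binary entropy. The function $h$ is concave and increases on $[0,1/2]$. Also $h(\tau)\le\tau\ln(e/\tau)\le\tau\ln L$ for large $L$. Hence

$$
\overline{S_{\rm ent}}\le\overline{S_{\rm part}}+3\tau\Lambda\le\overline{S_{\rm part}}+\frac9F\Big(\frac{\Lambda^3}{L}\Big)^{1/2},
$$

which proves Eq. (6). ∎
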